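\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\large\scshape}{\thesection.}{1em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\minisec}[1]{\bigskip\noindent{\bf #1.}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}

\title{\scshape Properties of Finite Index and\\ Algebraic Generating Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brignall, Huczynska, and Vatter showed that if a permutation class has finitely many simple members, then its even permutations, its involutions, and many of its other subsets have algebraic generating functions. We give a short, self-contained proof. One induction replaces the separate constructions of query-complete sets, and one decomposition serves for both permutations and involutions.
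\end{abstract}

\section{Introduction}\label{intro}

Graphs, posets, and permutations can all be assembled from prime pieces by repeated substitution, an idea going back at least to Gallai~\cite{gallai}. For permutations, a finite supply of prime pieces makes this assembly behave like a context-free grammar, and so leads to algebraic generating functions. Our aim is to reach this conclusion with as little bookkeeping as possible.

All permutations here are nonempty, and we picture the {\it entries\/} of $\pi$ as the points $(i,\pi(i))$. A {\it copy\/} of $\beta$ in $\pi$ is a subsequence whose terms are in the same relative order as those of $\beta$. If there is one, we write $\beta\le\pi$. A {\it class\/} is a set of permutations closed downwards under $\le$, and $\Av(B)$ is the class of permutations with no copy of any member of $B$. The {\it generating function\/} of a set $X$ is $\sum_{\pi\in X}x^{|\pi|}$, and {\it algebraic\/} means algebraic over $\QQ(x)$.

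An {\it interval\/} of $\pi$ is a nonempty set of entries that is contiguous both in position and in value. We call it {\it proper\/} if it is not all of $\pi$, and we call $\pi$ {\it simple\/} if no proper interval has more than one entry. Albert and Atkinson~\cite{aa} proved that classes with finitely many simple members have algebraic generating functions. We reprove the following strengthening, whose terms are explained at the end of this section.

\begin{theorem}[Brignall, Huczynska, and Vatter~\cite{bhv}]\label{main}
Let $\C$ be a class with finitely many simple members. The members of $\C$ that satisfy any given finite Boolean combination of the following conditions have an algebraic generating function:
\begin{itemize}
\item being alternating,
\item being even,
\item being a Dumont permutation of the first kind,
\item avoiding a given blocked or barred permutation, and
\item being an involution.
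\end{itemize}
\end{theorem}

We also recover the general theorems of~\cite{bhv} on query-complete sets of properties. That method is the one presented in Brignall's survey~\cite{survey}, and an analogue of it is used in the recent work of Cerbai and Claesson~\cite{cc} on Cayley permutations. It requires each condition to be placed in a finite family of auxiliary properties which determine one another under substitution. A family has to be designed and checked for each condition, and involutions are then treated with a second decomposition.

We keep the outline of~\cite{aa,bhv}: decompose, sort permutations into finitely many types, and write down a polynomial system. The savings are in carrying it out. We call two permutations equivalent when either can be substituted for the other without affecting the condition. This relation respects substitution automatically, so there are no auxiliary properties to find. It remains only to see that it has finitely many classes, and one lemma does this for all conditions except the last. For the last, we use from the outset a decomposition that commutes with inversion, so that involutions need no case analysis of their own. The only outside facts used are the infinite Ramsey theorem and the extension of derivations to finite field extensions.

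The ingredients have the following sources:
\begin{itemize}
\item the substitution decomposition of permutations --- Albert and Atkinson~\cite{aa}, with the three-block form taken from the ``middle greedy'' decomposition of involutions in~\cite{bhv},
\item well-quasi-order of these classes --- Albert and Atkinson~\cite{aa}, via Higman~\cite{higman}, proved here by the argument of Nash-Williams~\cite{nw},
\item the Myhill--Nerode style index of a property under substitution, and its finiteness for definable properties --- Specker~\cite{specker} (see also~\cite{km}) and, with modular counting, Fischer and Makowsky~\cite{fm}; Lemma~\ref{logic} is an easy case of this, proved in the manner of Feferman and Vaught~\cite{fv},
\item first-order descriptions of generalised patterns --- Albert, Bouvel, and F\'eray~\cite{abf}, and
\item the refinement of a generating function by logical types --- Woods~\cite{woods} for trees, and Albert, Bouvel, F\'eray, and Noy~\cite{abfn} for $\Av(231)$.
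\end{itemize}

It remains to explain the conditions. A permutation is {\it alternating\/} if no three consecutive entries are monotone, and {\it even\/} if it has an even number of inversions. It is {\it Dumont of the first kind\/} if the entries immediately followed by a smaller entry are exactly those of even value. A {\it blocked permutation\/} is a permutation in which some neighbouring entries are required to be adjacent in any copy; to avoid it is to have no such copy. A {\it barred permutation\/} is a permutation with some entries barred; to avoid it is for every copy of the unbarred part to extend to a copy of the whole.

\section{Inflations and Standard Decompositions}\label{inflations}

For $\sigma$ of length $m$, the {\it inflation\/} $\sigma[\alpha_1,\dots,\alpha_m]$ is formed by expanding the $i$th entry of $\sigma$ into an interval patterned on $\alpha_i$, called the $i$th {\it block\/}. Inflations of $12$ are {\it sums\/}, and inflations of $21$ are {\it skew sums\/}. We call the expression $\sigma[\alpha_1,\dots,\alpha_m]$ {\it standard\/} if
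\begin{enumerate}
\item[(a)] $\sigma$ is simple and $m>2$, or
\item[(b)] $\sigma\in\{12,123\}$ and neither $\alpha_1$ nor $\alpha_m$ is a sum, or
\item[(c)] $\sigma\in\{21,321\}$ and neither $\alpha_1$ nor $\alpha_m$ is a skew sum.
\end{enumerate}
Reflecting in the diagonal gives
\begin{equation}\label{inverse}
\sigma[\alpha_1,\dots,\alpha_m]^{-1}=\sigma^{-1}\bigl[\alpha_{\sigma^{-1}(1)}^{-1},\dots,\alpha_{\sigma^{-1}(m)}^{-1}\bigr].
\end{equation}
Inversion preserves simple permutations, sums, and skew sums, and (b) and (c) treat the two end blocks alike. So if $\sigma[\alpha_1,\dots,\alpha_m]$ is standard, then so is the right side of~\eqref{inverse}.

\begin{proposition}\label{decomp}
Every permutation $\pi$ of length $n\ge2$ has exactly one standard decomposition.
\end{proposition}

\begin{proof}
If $\pi$ is a sum, cut it after each position $j<n$ for which its first $j$ entries are its smallest. In a decomposition of form (b), $\alpha_1$ and $\alpha_m$ must be the first and last pieces, so there is exactly one such decomposition. The same holds for skew sums and form (c). No permutation is both a sum and a skew sum, as we see by comparing $\pi(1)$ with $\pi(n)$.

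Next, $\pi$ is a sum or skew sum if and only if two proper intervals cover it. Indeed, given such a cover, the interval containing the first entry also contains the lowest or the highest entry. The converse is clear.

Suppose there is no such cover. Then the union of two intersecting proper intervals is a proper interval, so the maximal proper intervals partition $\pi$. They are the blocks of an inflation of some $\sigma$ with $m>2$, and $\sigma$ is simple by their maximality. This gives form (a).

Conversely, take any decomposition of form (a), and let $I$ be an interval meeting two blocks. The blocks it meets form an interval of $\sigma$, so it meets them all. Hence $I$ contains each block that is not extreme in position, and each block that is not extreme in value. No block is extreme in both senses, since the other $m-1\ge2$ would give a proper interval of $\sigma$. Thus $I$ is all of $\pi$. The blocks are therefore the maximal proper intervals of $\pi$, so the decomposition is unique and no two proper intervals cover $\pi$.
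\end{proof}

From now on, $\C$ is a class whose simple members have length at most $k$, where $k\ge3$. Let $\W$ be the smallest set that contains $1$ and contains every standard $\sigma[\alpha_1,\dots,\alpha_m]$ with $m\le k$ and $\alpha_1,\dots,\alpha_m\in\W$. By induction on length, $\C\subseteq\W$ and $\W$ is closed under inversion.

\begin{proposition}\label{basis}
There is a finite set $B$ such that $\C=\W\cap\Av(B)$.
\end{proposition}

\begin{proof}
The set $B$ of minimal members of $\W\setminus\C$ satisfies the equation, and its members are pairwise incomparable. Call an infinite sequence $\pi_1,\pi_2,\dots$ {\it bad\/} if there are no $i<j$ with $\pi_i\le\pi_j$. It suffices to show that $\W$ has no bad sequence.

If it has one, build a bad sequence by choosing each $\pi_i$ as short as possible such that $\pi_1,\dots,\pi_i$ begins a bad sequence in $\W$. No $\pi_i$ equals $1$. Let $X\subseteq\W$ be the set of blocks of their standard decompositions. Suppose that $\beta_1,\beta_2,\dots$ is a bad sequence in $X$, with $\beta_j$ a block of $\pi_{i_j}$. After discarding initial terms, we may assume that $i_1$ is the least of the $i_j$. Since $\beta_j\le\pi_{i_j}$, the sequence $\pi_1,\dots,\pi_{i_1-1},\beta_1,\beta_2,\dots$ is bad, contrary to the choice of $\pi_{i_1}$.

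So $X$ has no bad sequence, and by Ramsey's theorem every infinite sequence in $X$ has an infinite weakly increasing subsequence. Infinitely many $\pi_i$ have the same $\sigma$ in their standard decompositions. Passing to a subsequence once for each entry of $\sigma$, we find $i<j$ such that each block of $\pi_i$ is contained in the corresponding block of $\pi_j$. Then $\pi_i\le\pi_j$, a contradiction.
\end{proof}

\section{A Theorem for Properties of Finite Index}\label{general}

A {\it context\/} $K$ is a permutation with one marked entry, and $K[\alpha]$ is the result of inflating that entry by $\alpha$. Given a {\it property\/} $P$, that is, a set of permutations, write $\alpha\equiv_P\beta$ if
\[
K[\alpha]\in P\iff K[\beta]\in P\qquad\text{for every context $K$.}
\]
We say that $P$ has {\it finite index\/} if $\equiv_P$ has finitely many classes.

\begin{theorem}\label{count}
If $\C$ is a class with finitely many simple members and $P$ has finite index, then $\C\cap P$ has an algebraic generating function.
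\end{theorem}

Before the proof we record a standard criterion for algebraicity. Let $\A$ be the field of algebraic series in $\QQ((x))$.

\begin{proposition}\label{system}
Suppose that $y_1,\dots,y_r\in\QQ[[x]]$ satisfy $y_i=p_i(y_1,\dots,y_r)$ for polynomials $p_i$ over $\A$. If every entry of the Jacobian matrix $J=(\partial p_i/\partial y_j)$, evaluated at these series, lies in $x\QQ[[x]]$, then every $y_i$ is algebraic.
\end{proposition}

\begin{proof}
If not, $L=\A(y_1,\dots,y_r)$ has a nonempty transcendence basis $z_1,\dots,z_d$ over $\A$. In characteristic zero, derivations extend to finite field extensions~\cite[Chapter VIII, \S5]{lang}, so $\partial/\partial z_1$ extends to a nonzero derivation $D$ of $L$ vanishing on $\A$. Applying $D$ to the equations gives $(\mathrm{Id}-J)(Dy_1,\dots,Dy_r)^T=0$. But $\det(\mathrm{Id}-J)$ has constant term $1$. So every $Dy_i$ is zero and $D=0$, a contradiction.
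\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
Consider four properties: $P$, the class $\Av(B)$ from Proposition~\ref{basis}, the set of sums, and the set of skew sums. The last three have finite index by Section~\ref{definable}, which does not depend on this one. Say that $\alpha$ and $\beta$ have the same {\it type\/} if $\alpha\equiv_Q\beta$ and $\alpha^{-1}\equiv_Q\beta^{-1}$ for each of these four properties $Q$. There are finitely many types. The type $t$ of $\alpha$ determines the type $t^{-1}$ of $\alpha^{-1}$. Taking the one-entry context shows that it also determines which of the four properties $\alpha$ has.

The type of $\sigma[\alpha_1,\dots,\alpha_m]$ depends only on $\sigma$ and the types of the blocks. Indeed, for any context $K$ we have $K[\sigma[\alpha_1,\dots,\alpha_m]]=K'[\alpha_i]$, where the context $K'$ does not depend on $\alpha_i$. So we may replace the blocks one at a time by $\equiv_Q$-equivalent ones without changing the $\equiv_Q$-class of the inflation. By~\eqref{inverse}, the same argument applies to its inverse.

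A {\it rule\/} is a tuple $(\sigma;t_1,\dots,t_m)$, with $2\le m\le k$, such that the inflations of $\sigma$ by blocks of types $t_1,\dots,t_m$ are standard. (Either all of them are or none is.) These inflations have a common type $t$, and we write $(\sigma;t_1,\dots,t_m)\to t$. There are finitely many rules. Let $f_t$ be the generating function of the members of $\W$ of type $t$, and let $e_t$ be $x$ if the permutation $1$ has type $t$ and $0$ otherwise. Proposition~\ref{decomp} gives
\begin{equation}\label{feq}
f_t=e_t+\sum_{(\sigma;t_1,\dots,t_m)\to t}f_{t_1}\cdots f_{t_m}.
\end{equation}
Each product has at least two factors, all in $x\QQ[[x]]$, so every $f_t$ is algebraic by Proposition~\ref{system}. The generating function of $\C\cap P=\W\cap\Av(B)\cap P$ is a sum of some of the $f_t$.
\end{proof}

\section{Definable Properties}\label{definable}

Consider formulas whose variables range over the entries of a permutation. They are built from the comparisons ``$u$ is left of $v$'' and ``$u$ is below $v$'' using ``not'', ``and'', and the two quantifiers
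\[
\text{``there is a $w$ such that''}\qquad\text{and}\qquad\text{``there is an odd number of $w$ such that''.}
\]
Equality, ``or'', and ``for all'' can be expressed in these terms. A property is {\it definable\/} if it is the set of permutations satisfying some formula without free variables.

\begin{lemma}\label{logic}
Every definable property has finite index.
\end{lemma}

\begin{proof}
Call an entry of $K[\alpha]$ {\it inner\/} if it comes from $\alpha$, and {\it outer\/} if it is an unmarked entry of $K$. Take a formula $\varphi$ and designate each free variable as inner or outer. Write $a$ and $b$ for tuples of inner and outer entries assigned to these variables. We prove the following claim by induction on $\varphi$; the lemma is the case with no free variables.
\begin{quote}
The pairs $(\alpha,a)$ can be coloured with finitely many colours so that the truth of $\varphi(a,b)$ in $K[\alpha]$ depends only on $K$, $b$, and the colour of $(\alpha,a)$.
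\end{quote}
For a comparison of two inner entries, colour by its truth value. For any other comparison one colour suffices, because inner entries compare with outer ones just as the marked entry does. For a negation keep the same colouring, and for a conjunction use pairs of colours.

Now let $\varphi$ be obtained by quantifying $w$ in $\psi$. Let the {\it tally\/} of a finite set record whether its size is zero, odd, or even and positive. The tally of a disjoint union is determined by the tallies of its parts, and the truth of $\varphi$ is determined by the tally of the set of witnesses $w$ for $\psi$. Induction provides a colouring $c$ of pairs $(\alpha,a)$ for $\psi$ with $w$ outer, and a colouring $c'$ of triples $(\alpha,a,w)$ for $\psi$ with $w$ inner. Colour $(\alpha,a)$ by $c(\alpha,a)$ together with the tallies of the sets
\[
\{w\text{ an entry of }\alpha: c'(\alpha,a,w)=\gamma\},
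\]
one for each colour $\gamma$ of $c'$. Given $K$ and $b$, the colour $c(\alpha,a)$ determines the outer witnesses. The inner witnesses are the union of the displayed sets over a collection of colours $\gamma$ that depends only on $K$ and $b$. So the tally of all witnesses is determined.
\end{proof}

The properties we need are definable directly from their descriptions. Say that $v$ {\it follows\/} $u$ if $u$ is left of $v$ and no entry lies between them in position.
\begin{itemize}
\item {\it Patterns.} That $u_1,\dots,u_r$ form a copy of $\beta$ is a conjunction of comparisons. For a blocked permutation, add clauses ``$u_{i+1}$ follows $u_i$''. Avoidance says that there are no such $u_1,\dots,u_r$. Avoidance of a barred permutation says that for all entries forming a copy of the unbarred part, there are entries completing it.
\item {\it Alternating.} Whenever $v$ follows $u$ and $w$ follows $v$, the entry $v$ is above both $u$ and $w$ or below both.
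\item {\it Even.} There is not an odd number of $u$ for which an odd number of $v$ lie to the right of and below $u$.
\item {\it Dumont.} For every $u$, an odd number of entries lie below $u$ if and only if some entry follows $u$ and lies below it.
\item {\it Sums and skew sums.} Some $u$ is not the last entry, and every entry to the right of $u$ is above (respectively, below) every entry not to the right of $u$.
\end{itemize}
Finite Boolean combinations of definable properties are definable. In particular, so is $\Av(B)$ for finite $B$.

\section{Involutions}\label{involutions}

Since standard decompositions commute with inversion, the rules of Section~\ref{general} also count involutions.

\begin{theorem}\label{countinv}
If $\C$ is a class with finitely many simple members and $P$ has finite index, then the involutions in $\C\cap P$ have an algebraic generating function.
\end{theorem}

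\begin{proof}
By~\eqref{inverse} and Proposition~\ref{decomp}, a standard inflation $\sigma[\alpha_1,\dots,\alpha_m]$ is an involution if and only if $\sigma=\sigma^{-1}$ and $\alpha_{\sigma(i)}=\alpha_i^{-1}$ for all $i$. Its rule is then {\it symmetric\/}, meaning that $\sigma=\sigma^{-1}$ and $t_{\sigma(i)}=t_i^{-1}$ for all $i$. To build an involution in $\W$ from a symmetric rule, we choose an involution in $\W$ of type $t_i$ for each fixed point $i$ of $\sigma$. For each $i<\sigma(i)$ we choose any member of $\W$ of type $t_i$, and its inverse fills block $\sigma(i)$. Hence the generating functions $h_t$ of the involutions in $\W$ of type $t$ satisfy
\begin{equation}\label{heq}
h_t=e_t+\sum_{\substack{(\sigma;t_1,\dots,t_m)\to t\\ \text{symmetric}}}\ \prod_{i=\sigma(i)}h_{t_i}\prod_{i<\sigma(i)}f_{t_i}(x^2).
\end{equation}
The series $f_t(x^2)$ lie in $\A$. As $m\ge2$, a product with a factor $h_{t_i}$ has at least one more factor, and all factors lie in $x\QQ[[x]]$. So every $h_t$ is algebraic by Proposition~\ref{system}, and the series we want is a sum of some of them.
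\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Setting the condition ``being an involution'' to true, and then to false, turns the given combination into definable properties $P_1$ and $P_2$. These have finite index by Lemma~\ref{logic}. The desired count is the number of involutions in $\C\cap P_1$, plus the number of permutations in $\C\cap P_2$, minus the number of involutions in $\C\cap P_2$. Apply Theorems~\ref{count} and~\ref{countinv}.
\end{proof}

\section{An Example}

\begin{example}[Separable permutations and involutions]
For $k=3$, the set $\W$ is the class of separable permutations. With no further condition imposed, its members fall into three types: the permutation $1$, the sums, and the skew sums. Write $f=x+f_++f_-$ and $h=x+h_++h_-$ accordingly. Then~\eqref{feq} and~\eqref{heq} read
\begin{align*}
f_+&=(x+f_-)^2(1+f), & h_+&=(x+h_-)^2(1+h),\\
f_-&=(x+f_+)^2(1+f), & h_-&=\bigl(x^2+f_+(x^2)\bigr)(1+h).
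\end{align*}
In each equation the last factor accounts for the optional middle block. We obtain the large Schr\"oder numbers, $f=x+2x^2+6x^3+22x^4+\cdots$, and
\[
h=x+2x^2+4x^3+10x^4+24x^5+64x^6+\cdots.
\]
\end{example}

\section{Concluding Remarks}

We close by comparing our hypotheses and method with those of~\cite{bhv}.

\minisec{Query-complete sets}
A set $\mathcal{P}$ of properties is {\it query-complete\/} if $\sigma$ and the members of $\mathcal{P}$ containing each $\alpha_i$ together determine which members contain $\sigma[\alpha_1,\dots,\alpha_m]$. Now $K[\alpha]$ is an inflation whose other blocks all equal $1$. So if $\mathcal{P}$ is finite and query-complete, then for any intersection $P$ of its members, $\equiv_P$ has at most $2^{|\mathcal{P}|}$ classes. Theorems~\ref{count} and~\ref{countinv} therefore imply the two general results of~\cite{bhv}, its Theorems~3.1 and~5.3. These assert algebraicity for the permutations and the involutions with such a property $P$ in a wreath-closed class with finitely many simple members.

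\minisec{Auxiliary properties}
Query-complete sets can be delicate to construct by hand. Lemma~4.4 in the 2006 preprint of~\cite{bhv} proposes the pair ``Dumont'' and ``of even length''. However, $12$ and $4321$ agree on both properties, while $21[12,21]=3421$ is Dumont and $21[4321,21]=654321$ is not. Lemma~\ref{logic} supplies the missing information without our having to identify it.

\minisec{Computation}
The colourings in Lemma~\ref{logic} can use very many colours, and Proposition~\ref{basis} gives no bound on $B$. For computing a particular generating function, a small query-complete set or the algorithm of Bassino, Bouvel, Pierrot, Pivoteau, and Rossin~\cite{bbppr} remains the better tool.

\end{document}
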